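\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prob}[lem]{Problem}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{The number of regular and chiral polytopes\\ of a given order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the number of abstract regular polytopes with at most $N$ flags, all ranks being counted together, is $N^{\Theta(\log N)}$, and that the same holds for chiral polytopes. Of the $2^{(2/27+o(1))n^3}$ groups of order $2^n$, the number that are automorphism groups of regular or chiral polytopes is $2^{\Theta(n^2)}$, and likewise for order $2^np$ with $p$ a fixed odd prime. This gives a quantitative answer to a problem of Schulte and Weiss. We also show that the number of non-degenerate regular $d$-polytopes of order $2^{2d-1+e}$ is $2^{\Theta(e(e+\log d))}$, uniformly for $d\geq 3$ and $e\geq 1$. The main step is a bound for the number of normal subgroups of given index in a Coxeter group, in which the valency of the diagram takes the place of the number of generators.

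\bigskip
\noindent{\bf Keywords:} Regular polytope, chiral polytope, string C-group, $2$-group, enumeration.
\end{abstract}

\section{Introduction}

Much of the work on highly symmetric abstract polytopes starts from a family of groups and asks which of its members are automorphism groups of polytopes. For many almost simple groups there are now detailed answers; see \cite{CFLM} for an example. Far less is known about soluble groups. The following question is due to Schulte and Weiss~\cite{SW06}.

\begin{prob}\label{problem}
Which groups of order $2^n$, or of order $2^np$ with $p$ an odd prime, are automorphism groups of regular or chiral polytopes?
\end{prob}

For $n\geq 10$, Hou, Feng and Leemans~\cite{HFL1} constructed regular $3$-polytopes of order $2^n$ of every type allowed by a bound of Conder~\cite{Con}, and classified those of types $\{4,2^{n-3}\}$, $\{4,2^{n-4}\}$ and $\{4,2^{n-5}\}$. They went on to higher ranks in \cite{HFL2} and to order $2^np$ in \cite{HFL3}. Order $1024$ is treated in \cite{GLD}, and further regular and chiral families appear in \cite{CFH,CFHS}. Recently Hou and Schulte~\cite{HS} proved that all non-degenerate regular $d$-polytopes of $2$-power order cover the same polytope, of order $2^{2d-1}$. Computer data suggest that very few soluble groups act regularly or chirally on polytopes~\cite{Kong}. These results do not say how large the class of groups in Problem~\ref{problem} is, and that is the question we answer.

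Write $\lambda(N)$ for the number of prime factors of $N$, counted with multiplicity. Logarithms are to base $2$, and all objects are counted up to isomorphism. By Higman~\cite{Hig} and Sims~\cite{Sims} there are $2^{(2/27+o(1))n^3}$ groups of order $2^n$. Lubotzky~\cite{Lub} proved that there are at most $N^{O(d\lambda(N))}$ groups of order $N$ with $d$ generators, and Poto\v cnik, Spiga and Verret~\cite{PSV} showed that the factor $d$ is needed even when the generators are involutions. As far as we know, Lubotzky's bound is the best one available for polytopes. But a non-degenerate regular polytope of order $2^n$ can have rank about $n/2$. When all ranks are counted, the bound is therefore $2^{O(n^3)}$, which is no better than counting all groups. Our main result removes the rank from it.

\begin{theorem}\label{upper}
Let $N\geq 2$. In each of the following counts, all ranks are included.
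\begin{enumerate}
\item[(1)] There are at most $N^{104\lambda(N)}$ regular polytopes of order $N$.
\item[(2)] For every $k$ there is a constant $a_k$ such that there are at most $N^{a_k\lambda(N)}$ polytopes with $k$ flag orbits and automorphism group of order $N$.
\item[(3)] For every $\Delta\geq 2$ there is a constant $b_\Delta$ with the following property. There are at most $N^{b_\Delta\lambda(N)}$ pairs $(G,S)$, where $G$ is a group of order $N$ and $S$ is an ordered minimal generating set of involutions, each of which commutes with all but at most $\Delta$ of the others.
\end{enumerate}
\end{theorem}

Chiral polytopes fall under (2) with $k=2$, and (3) covers all C-groups whose diagram has bounded valency. The next result shows that the exponents have the right order of magnitude.

\begin{theorem}\label{theta}
The following statements hold, and they remain true with `chiral' in place of `regular'.
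\begin{enumerate}
\item[(1)] The number of regular polytopes of all ranks with at most $N$ flags is $N^{\Theta(\log N)}$.
\item[(2)] Let $q$ be a fixed odd positive integer. The number of regular polytopes of all ranks with automorphism group of order $2^nq$ is $2^{\Theta(n^2)}$. So is the number of groups of order $2^nq$ that are automorphism groups of regular polytopes.
\end{enumerate}
\end{theorem}

Thus the proportion of the groups of order $2^n$ that occur in Problem~\ref{problem} is $2^{-(2/27+o(1))n^3}$. For regular polytopes of $2$-power order we can also prescribe the rank. A non-degenerate regular $d$-polytope of order $2^n$ has $n\geq 2d-1$, and it is unique if equality holds~\cite{Con,HS}. The remaining values of $n$ are covered by our last theorem.

\begin{theorem}\label{rank}
There are absolute constants $c_1,c_2>0$ such that, for all $d\geq 3$ and $e\geq 1$, the number $R(d,e)$ of non-degenerate regular $d$-polytopes of order $2^{2d-1+e}$ satisfies
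$$c_1\,e(e+\log d)\leq \log R(d,e)\leq c_2\,e(e+\log d).$$
\end{theorem}

These theorems answer Problem~\ref{problem} in the sense of enumeration. They do not give a structural description of the groups, and we do not determine the best constants.

To count groups through their relations is an idea of Mann~\cite{Mann} and Lubotzky~\cite{Lub}, and to estimate cohomology along a normal series is familiar from \cite{Holt,GKKL}. Done directly, this costs about $d$ relations for each chief factor of order $2$. The new point is that the commutation relations reduce the average cost to a constant (Proposition~\ref{relations}). We obtain this from an inequality for heaps of pieces (Lemma~\ref{flow}), which was suggested by the way Luczak and Winkler~\cite{LW} grow random trees. The classification of finite simple groups enters only through Proposition~\ref{simple}, and is not needed for the orders $2^n$ and $2^np$.

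\section{Background results}

\subsection{Polytopes and string C-groups}

We refer to \cite{ARP} for the general theory. Let $\D$ be a graph on $\{0,\ldots,d-1\}$, and put
$$W(\D)=\langle \rho_0,\ldots,\rho_{d-1}\mid \rho_i^2,\ (\rho_i\rho_j)^2 \mbox{ for distinct non-adjacent } i,j\rangle.$$
We write $W_d$ for this group when $\D$ is the path $0,1,\ldots,d-1$. A quotient $G$ of $W_d$ in which the $\rho_i$ are involutions is a {\em string C-group of rank $d$} if $G_I\cap G_J=G_{I\cap J}$ for all $I$ and $J$, where $G_I=\langle\rho_i\mid i\in I\rangle$. Regular $d$-polytopes correspond bijectively to string C-groups of rank $d$ with their ordered generators, and hence to certain normal subgroups of $W_d$. The {\em order} of the polytope is $|G|$, which is its number of flags. Its {\em type} is the list of the orders of the elements $\rho_{i-1}\rho_i$, and it is {\em non-degenerate} if none of these is $2$. Degenerate polytopes are included in the upper bounds of Theorems~\ref{upper} and~\ref{theta}, and are not used in any lower bound.

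For an arbitrary $d$-polytope $\mathcal P$, the group $W_d$ acts transitively on the flags, with $\rho_i$ sending each flag to its $i$-adjacent flag. The stabiliser of a flag determines $\mathcal P$. The group $\Aut(\mathcal P)$ acts freely on the flags and commutes with $W_d$. The polytope is {\em chiral} if $\Aut(\mathcal P)$ has two flag orbits and adjacent flags lie in different orbits.

\begin{prop}{\rm\cite[Proposition 2E16]{ARP}}\label{criterion}
Let $G$ be a quotient of $W_d$. If $\langle\rho_0,\ldots,\rho_{d-2}\rangle$ and $\langle\rho_1,\ldots,\rho_{d-1}\rangle$ are string C-groups which meet in $\langle\rho_1,\ldots,\rho_{d-2}\rangle$, then $G$ is a string C-group.
\end{prop}

\begin{prop}{\rm\cite{SW91}}\label{chiral}
Let $G$ be generated by non-trivial elements $\sigma_1,\sigma_2$ with $(\sigma_1\sigma_2)^2=1$ and $\langle\sigma_1\rangle\cap\langle\sigma_2\rangle=1$. If no automorphism of $G$ inverts $\sigma_2$ and fixes $\sigma_1\sigma_2$, then $G$ is the automorphism group of a chiral $3$-polytope. Each chiral $3$-polytope arises from at most two isomorphism classes of triples $(G,\sigma_1,\sigma_2)$.
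\end{prop}

We also use the following case of the theorem of Hou and Schulte~\cite{HS}.

\begin{prop}\label{order32}
There is exactly one non-degenerate regular $3$-polytope of order $32$.
\end{prop}

\subsection{Heaps and pyramids}

The following notions are from \cite{Vie}. A {\em heap} is a word in the vertices of $\D$, taken up to interchanging consecutive letters that are non-adjacent in $\D$. The occurrences of letters are its {\em pieces}, and $|P|$ is the number of pieces of $P$. The pieces carry the partial order generated by putting $x<y$ when $x$ precedes $y$ and their labels are equal or adjacent. The heap $Pj$ is obtained by adding a new maximal piece labelled $j$.

In this paper a {\em pyramid with base $b$} is a heap which has a unique minimal piece, labelled $b$, and in which no piece is covered by another with the same label. Deleting a maximal piece from a pyramid with at least two pieces leaves a pyramid. The pieces above or equal to a given piece of a pyramid also form a pyramid. For a pyramid $P$ and a vertex $j$, exactly one of the following holds:
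\begin{enumerate}
\item[(P1)] $Pj$ is a pyramid;
\item[(P2)] $P$ has a maximal piece labelled $j$;
\item[(P3)] $j$ is neither equal nor adjacent to any label in $P$.
\end{enumerate}

For each vertex or edge $\epsilon$ of $\D$, let $P|_\epsilon$ be the word obtained from $P$ by deleting the letters outside $\epsilon$. These words determine $P$. Fix an ordering of the vertices and edges. Write $P\prec Q$ if $|P|<|Q|$, or if $|P|=|Q|$ and, for the first $\epsilon$ at which they differ, $P|_\epsilon$ comes before $Q|_\epsilon$ when words are ordered by length and then lexicographically. This is a total order in which each heap has finitely many predecessors, and
\begin{equation}\label{monomial}
P\prec Q\quad\mbox{implies}\quad Pj\prec Qj.
\end{equation}

\subsection{Group theory}

Modules are right modules over $\F_p$ for a prime $p$, and may have infinite dimension. For an $H$-module $M$, we write $[M,H]$ for the span of the elements $m(h-1)$, and $M_H=M/[M,H]$. The following facts are standard; see \cite{Brown}.

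\begin{prop}\label{homology}
Let $X\leq Y$ be normal subgroups of a group $W$, let $A=Y/X$, and let $U$ be a $W$-module.
\begin{enumerate}
\item[(1)] There is an exact sequence of $W$-modules
$$H_2(A,U_X)\to H_1(X,U)_Y\to H_1(Y,U)\to H_1(A,U_X)\to 0.$$
\item[(2)] Let $I_Y$ be the augmentation ideal of $\F_pY$, and let $W$ act on $U\otimes_{\F_pY}I_Y$ by $(u\otimes a)g=ug\otimes g^{-1}ag$. Then $H_1(Y,U)$ is the kernel of the map $U\otimes_{\F_pY}I_Y\to U$, $u\otimes a\mapsto ua$.
\item[(3)] If $A$ is an elementary abelian $p$-group, then $H_2(A,\F_p)$ has a $W$-submodule $\wedge^2A$ with quotient $A$.
\end{enumerate}
\end{prop}

The three parts of the next proposition are proved in \cite{AG}, \cite{KLST} and \cite[Theorem B]{GKKL}, respectively.

\begin{prop}\label{simple}
Let $S$ be a non-abelian finite simple group.
\begin{enumerate}
\item[(1)] $S$ is generated by two elements. Hence $|\Aut(S)|\leq |S|^2$, and $\dim H^1(S,V)\leq 2\dim V$ for every module $V$.
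\item[(2)] At most two simple groups have order $|S|$.
\item[(3)] $\dim H^2(S,V)\leq 17.5\dim V$ for every finite-dimensional module $V$ over any field.
\end{enumerate}
\end{prop}

A group of order $N$ has at most $N^{\lambda(N)}$ subgroups, since each of them is generated by $\lambda(N)$ elements. For subgroups of small index we need another bound.

\begin{prop}\label{index}
A group of order $N$ has at most $N^{2t}$ subgroups of index $t$.
\end{prop}

\begin{proof}
The core of such a subgroup $T$ is the kernel of a character of degree $t$. It is thus the intersection of the kernels of at most $t$ irreducible characters, and there are at most $N^t$ choices for it. Modulo its core, $T$ is a permutation group of degree $t$, and so is generated by $t$ elements~\cite{Jer}.
\end{proof}

\section{Proof of Theorem~\ref{upper}}

Throughout this section $\D$ is a graph with $d$ vertices and valency at most $\Delta$, where $\Delta\geq 2$. We put
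$$W=W(\D),\qquad c=4\Delta^3.$$
A pyramid can have arbitrarily many one-piece extensions. The first lemma gives a random rule for removing a piece under which their total weight is nevertheless bounded.

\begin{lem}\label{flow}
One can choose, for every pyramid $Q$, a probability distribution $\mu_Q$ on the maximal pieces of $Q$ so that every pyramid $P$ satisfies
$$\ell(P):=\sum_j\mu_{Pj}(\nu_j)\leq c.$$
Here the sum is over all $j$ for which $Pj$ is a pyramid, and $\nu_j$ is the new piece of $Pj$.
\end{lem}

\begin{proof}
For $n\geq 1$ define a non-decreasing function on the non-negative integers by
$$g_n(a)=\min\{1,\ 4\Delta^2a(a+1)/n^2\}.$$
Let $Q$ be a pyramid with base $b$, and let $b_1,\ldots,b_r$ be the neighbours of $b$ in increasing order. Let $Q_i$ consist of the lowest piece labelled $b_i$ and all pieces above it; if there is no such piece, $Q_i$ is empty. Every piece of $Q$ except the minimal one lies in some $Q_i$.

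For $|Q|=1$ there is only one choice of $\mu_Q$. For $|Q|=n+1\geq 2$, define recursively
\begin{equation}\label{mu}
\mu_Q=\sum_{i=1}^r g_n(|Q_i|)\prod_{l<i}\bigl(1-g_n(|Q_l|)\bigr)\,\mu_{Q_i}.
\end{equation}
An empty $Q_i$ has coefficient $0$. Some $Q_i$ has at least $n/\Delta$ pieces, and then $g_n(|Q_i|)=1$, so the coefficients add up to $1$. The maximal pieces of $Q_i$ are maximal in $Q$. Thus $\mu_Q$ is a distribution of the required kind.

Put $f(0)=1$ and $f(n)=cn/(n+4)$ for $n\geq 1$. We prove by induction on $n=|P|$ that $\ell(P)\leq f(n)$. If $Pj$ is a pyramid then $j$ is adjacent to a label in $P$. For $n\leq 9$ this gives $\ell(P)\leq\Delta n\leq f(n)$.

Let $n\geq 10$, and write $g=g_n$ and $a_i=|P_i|\leq n-1$. If $\nu_j\notin(Pj)_i$, then $(Pj)_i=P_i$. If $\nu_j\in(Pj)_i$, then either $P_i$ is non-empty and $(Pj)_i=P_ij$, or $P_i$ is empty and $j=b_i$. By induction, the sum of $\mu_{(Pj)_i}(\nu_j)$ over those $j$ with $\nu_j\in(Pj)_i$ is at most $f(a_i)$. Since $g$ is non-decreasing, (\ref{mu}) yields
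\begin{equation}\label{load}
\ell(P)\leq\sum_{i=1}^r g(a_i+1)f(a_i)\prod_{l<i}\bigl(1-g(a_l)\bigr).
\end{equation}
We claim that
\begin{equation}\label{step}
g(a+1)f(a)\leq g(a)f(n-1)+8\Delta^2/n^2\qquad(0\leq a\leq n-1).
\end{equation}
This is clear if $a=0$ or $g(a)=1$. Otherwise $1\leq a<n/4$, so $2a+4\leq n-1$. Also $g(a+1)\leq g(a)(a+2)/a$, and therefore
$$g(a+1)f(a)\leq g(a)\,\frac{c(a+2)}{a+4}=g(a)f(2a+4)\leq g(a)f(n-1).$$
This proves (\ref{step}). As $\sum_i g(a_i)\prod_{l<i}(1-g(a_l))\leq 1$, we deduce from (\ref{load}) that
$$\ell(P)\leq f(n-1)+\frac{2c}{n^2}\leq f(n-1)+\frac{4c}{(n+3)(n+4)}=f(n).$$
The middle inequality holds because $n\geq 10$.
\end{proof}

We transfer this to modules by using $\prec$ as a term order, as in the theory of Gr\"obner bases.

\begin{lem}\label{anchor}
Let $b$ be a vertex of $\D$. Let $M$ be a $W$-module generated by a finite-dimensional subspace $D$ which is invariant under $\rho_j$ for every $j$ not adjacent to $b$, including $j=b$. If $W$ acts trivially on a submodule $Z$ of finite codimension, then
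$$\dim M\leq\dim D+c\dim(M/Z).$$
\end{lem}

\begin{proof}
All pyramids in this proof have base $b$. For $P=bj_1\cdots j_m$ put $w_P=\rho_{j_1}\cdots\rho_{j_m}$ and $D_P=Dw_P$. In case (P1) we have $D_P\rho_j=D_{Pj}$. In cases (P2) and (P3) we have $D_P\rho_j=D_{P'}$, where $P'$ is $P$ or is obtained from $P$ by deleting a maximal piece. Hence $M=\sum_PD_P$. Set
$$M_P=\sum_{Q\preceq P}D_Q,\qquad M_P^-=\sum_{Q\prec P}D_Q.$$
If $Pj$ is a pyramid, then (\ref{monomial}) and the rules just given show that $M_P^-\rho_j\subseteq M_{Pj}^-$. Let
$$\alpha(P)=\dim(M_P/M_P^-),\qquad \beta(P)=\dim\bigl((M_P+Z)/(M_P^-+Z)\bigr).$$
Then $\sum_P\alpha(P)=\dim M$ and $\sum_P\beta(P)=\dim(M/Z)$.

Suppose that $Pj$ is a pyramid, and that $v\in D$ satisfies $vw_P=m+z$ with $m\in M_P^-$ and $z\in Z$. Since $z\rho_j=z$,
$$vw_{Pj}=m\rho_j+(vw_P-m)\in M_{Pj}^-.$$
So the kernel of the surjection $D\to(M_P+Z)/(M_P^-+Z)$ lies in the kernel of the surjection $D\to M_{Pj}/M_{Pj}^-$. It follows that $\alpha(Pj)\leq\beta(P)$.

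For each $Q$ with $|Q|\geq 2$, average this inequality over the maximal pieces of $Q$ with respect to $\mu_Q$, and then sum over $Q$. By Lemma~\ref{flow},
$$\dim M\leq\dim D+\sum_P\ell(P)\beta(P)\leq\dim D+c\dim(M/Z).\qedhere$$
\end{proof}

The dimension of $M_W$ can increase greatly on passing to a submodule. We therefore work with the quantity
$$\tau(M)=\sup_{M'}\bigl(\dim M'_W-c\dim(M/M')\bigr),$$
where $M'$ runs over the submodules of $M$ of finite codimension.

\begin{lem}\label{tau}
Let $M_1$ be a submodule of a $W$-module $M$.
\begin{enumerate}
\item[(1)] $\dim M_W\leq\tau(M)\leq\dim M$.
\item[(2)] $\tau(M/M_1)\leq\tau(M)\leq\tau(M_1)+\tau(M/M_1)$.
\item[(3)] $\tau(M_1)\leq\tau(M)+c\dim(M/M_1)$.
\item[(4)] If $M$ is generated by a subspace $D$ as in Lemma~\ref{anchor}, then $\tau(M)\leq\dim D$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (3) follow from the definition, and the first inequality in (2) follows by taking preimages. For the second, let $M'$ have finite codimension. The codimensions of $M'\cap M_1$ in $M_1$ and of $(M'+M_1)/M_1$ in $M/M_1$ add up to that of $M'$, and the functor $M\mapsto M_W$ is right exact. For (4), apply Lemma~\ref{anchor} to $M/[M',W]$ with $Z=M'_W$.
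\end{proof}

\begin{lem}\label{tensor}
Let $G$ be a finite quotient of $W$. If $A$ is an irreducible $G$-module and $B$ is a finite-dimensional $G$-module, then $\tau(A\otimes B)\leq\dim B$.
\end{lem}

\begin{proof}
Call $M$ {\em perfect} if $M=[M,W]$. For $M$ of finite dimension, the chain $M\supseteq[M,W]\supseteq[[M,W],W]\supseteq\cdots$ ends in a perfect submodule $M^\infty$.

\medskip
\noindent{\bf Claim:} If $M$ is perfect and of finite dimension, then $\tau(M)=0$.

\medskip
By Lemma~\ref{tau}(2) and induction, we may assume that $M\neq 0$ has no non-zero proper perfect submodule. Let $S$ be an irreducible quotient of $M$. It is perfect, so some $\rho_b$ acts non-trivially on it. The submodule $M_1$ generated by $M(\rho_b-1)$ maps onto $S$, and hence so does $M_1^\infty$. Thus $M_1=M$.

Given a submodule $M'$, put $\overline M=M/[M',W]$, $Z=M'_W$ and $D=\overline M(\rho_b-1)$. Then $D$ generates $\overline M$ and is invariant under the centraliser of $\rho_b$. Since $\rho_b-1$ annihilates $Z$, we have $\dim D\leq\dim(\overline M/Z)$. Lemma~\ref{anchor} gives $\dim\overline M\leq(c+1)\dim(\overline M/Z)$, that is, $\dim M'_W\leq c\dim(M/M')$. This proves the claim.

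\medskip
Now let $M=A\otimes B$ and $Y=M/M^\infty$. By the claim and Lemma~\ref{tau}, $\tau(M)\leq\dim Y$. The group induced by $G$ on $Y$ is a $p$-group, so it is already induced by a Sylow $p$-subgroup $T$ of $G$. Choose $u\neq 0$ in $A$ fixed by $T$. The image of $u\otimes B$ in $Y$ is invariant under $T$, and hence under $G$. As $A$ is irreducible, $u\otimes B$ generates $M$. So this image is all of $Y$, and $\dim Y\leq\dim B$.
\end{proof}

\begin{lem}\label{H1}
Let $L$ be the normal closure of a generator $\rho_b$ in $W$. Then every finite-dimensional $W$-module $U$ satisfies $\tau(H_1(L,U))\leq(c+1)\dim U$.
\end{lem}

\begin{proof}
The elements $g^{-1}\rho_bg-1$ with $g\in W$ generate $I_L$ as a left ideal. Hence the $W$-module $M=U\otimes_{\F_pL}I_L$ is generated by $D=U\otimes(\rho_b-1)$. This subspace is invariant under the centraliser of $\rho_b$, so $\tau(M)\leq\dim U$ by Lemma~\ref{tau}(4). By Proposition~\ref{homology}(2), $H_1(L,U)$ has codimension at most $\dim U$ in $M$. Now apply Lemma~\ref{tau}(3).
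\end{proof}

For a normal subgroup $K$ of $W$, let $\Hom_W(K,V)$ be the space of $W$-equivariant homomorphisms from $K$ to a module $V$. The point of the next bound is that $d$ is added to $\lambda(N)$ and not multiplied by it.

\begin{prop}\label{relations}
Let $K$ be a normal subgroup of finite index $N$ in $W$, and let $V$ be an irreducible $\F_p[W/K]$-module. Then
$$\dim\Hom_W(K,V)\leq\bigl((2c+3)\lambda(N)+(c+1)d\bigr)\dim V.$$
\end{prop}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $L$ be the normal closure of $\rho_{d-1}$, so that $W/L=W(\D')$, where $\D'$ is $\D$ with the vertex $d-1$ deleted. Put $N_1=|L:K\cap L|$. The sequence
$$0\to\Hom_W(KL/L,V)\to\Hom_W(K,V)\to\Hom_W(K\cap L,V)$$
is exact. If $L$ acts non-trivially on $V$, then it fixes no non-zero vector, and $\Hom_W(KL/L,V)=0$. Otherwise the induction hypothesis applies to $KL/L$, which has index $N/N_1$ in $W/L$. In both cases it suffices to prove that
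\begin{equation}\label{relative}
\dim\Hom_W(K\cap L,V)\leq\bigl((2c+3)\lambda(N_1)+c+1\bigr)\dim V.
\end{equation}

Let $U$ be the dual of $V$. For each normal subgroup $X$ of $W$ contained in $L$, define the $W$-module
$$M(X)=H_1(X,U)_L.$$
Since $K$ acts trivially on $U$, the space $\Hom_W(K\cap L,V)$ is dual to $M(K\cap L)_W$, and so has dimension at most $\tau(M(K\cap L))$. Also $M(L)=H_1(L,U)$, and thus $\tau(M(L))\leq(c+1)\dim U$ by Lemma~\ref{H1}. Join $K\cap L$ to $L$ by a maximal chain of normal subgroups of $W$. Then (\ref{relative}) will follow once we show that
\begin{equation}\label{chief}
\tau(M(X))\leq\tau(M(Y))+(2c+3)\lambda(|A|)\dim U
\end{equation}
for consecutive terms $X<Y$ of this chain, where $A=Y/X$.

Put $B=H_1(A,U_X)$ and $C=H_2(A,U_X)$, and let $J$ be the image of $H_1(X,U)$ in $H_1(Y,U)$. Proposition~\ref{homology}(1) gives exact sequences
$$C\to H_1(X,U)_Y\to J\to 0,\qquad 0\to J\to H_1(Y,U)\to B\to 0.$$
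Taking homology with respect to $L$, we obtain exact sequences of $W$-modules
$$C\to M(X)\to J_L\to 0,\qquad H_1(L,B)\to J_L\to M(Y)\to B_L\to 0.$$
The image of $J_L$ in $M(Y)$ has codimension at most $\dim B$. By Lemmas~\ref{tau} and~\ref{H1},
\begin{equation}\label{BC}
\tau(M(X))\leq\tau(M(Y))+\tau(C)+(2c+1)\dim B.
\end{equation}
If $X$ acts non-trivially on $U$, then $U_X=0$ by irreducibility, and (\ref{chief}) holds. So assume that $X$ acts trivially. Note that $K$ centralises $A$, because $[K,L]\leq K\cap L$.

\medskip
\noindent{\bf Case 1:} $A$ is abelian.

\medskip
If $p$ does not divide $|A|$, then $B=C=0$. Otherwise $A$ is an irreducible $\F_p[W/K]$-module of dimension $\lambda(|A|)$. Being a normal $p$-subgroup of $W/X$, it acts trivially on $U$. Hence $B=A\otimes U$. By Proposition~\ref{homology}(3), $C$ has a submodule $\wedge^2A\otimes U$ with quotient $A\otimes U$. This submodule is a quotient of $A\otimes(A\otimes U)$, so Lemmas~\ref{tau} and~\ref{tensor} give $\tau(C)\leq 2\dim A\dim U$. Now (\ref{chief}) follows from (\ref{BC}).

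\medskip
\noindent{\bf Case 2:} $A=S^t$ with $S$ non-abelian simple.

\medskip
Here $\dim B=\dim H^1(A,V)$ and $\dim C=\dim H^2(A,V)$. By Clifford's theorem $V$ is a semisimple $A$-module. Over the algebraic closure of $\F_p$ it is a direct sum of outer tensor products $V_1\otimes\cdots\otimes V_t$ of irreducible $S$-modules. We have $H^0(S,V_i)=0$ if $V_i$ is non-trivial, and $H^1(S,V_i)=0$ if $V_i$ is trivial. So the K\"unneth formula for $H^1$ of such a product has at most one non-zero term. The formula for $H^2$ has $t$ terms involving some $H^2(S,V_i)$, and at most one further non-zero term, which is a product of two first cohomology groups. Proposition~\ref{simple} now gives
$$\dim B\leq 2\dim U,\qquad\dim C\leq(17.5t+4)\dim U\leq 22t\dim U.$$
Since $\lambda(|A|)\geq 3t$ and $22t+4c+2\leq 3t(2c+3)$, we again obtain (\ref{chief}) from (\ref{BC}).
\end{proof}

\begin{prop}\label{normal}
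The group $W$ has at most $N^{(2c+4)\lambda(N)+(c+1)d+2}$ normal subgroups of index $N$.
\end{prop}

\begin{proof}
Put $E=(2c+3)\lambda(N)+(c+1)d$. Let $H$ be a normal subgroup of $W$ whose index divides $N$, and let $m>1$. We claim that there are at most $N^{\lambda(m)}m^E$ normal subgroups $K<H$ of $W$ for which $H/K$ is a chief factor of $W$ of order $m$.

Suppose that $m$ is a power of a prime $p$. Then $H/K$ is an irreducible $\F_p[W/H]$-module $V$, and there are at most $N$ choices for $V$. The subgroup $K$ is the kernel of an element of $\Hom_W(H,V)$, and this space has at most $m^E$ elements by Proposition~\ref{relations}.

Otherwise $H/K=S_1\times\cdots\times S_t$, where the $S_i$ are copies of a non-abelian simple group $S$ and are permuted transitively by $W$. Here $t\leq\lambda(m)/3$, and there are at most $m$ choices for $(S,t)$ by Proposition~\ref{simple}(2). The normaliser $T$ of $S_1$ in $W$ contains $H$ and has index $t$. By Proposition~\ref{index}, there are at most $N^{2t}\leq N^{\lambda(m)}$ choices for $T$. By Schreier's theorem $T$ is generated by $dt$ elements, so there are at most $|S|^{2dt}=m^{2d}$ homomorphisms $T\to\Aut(S)$. If $\theta$ is the one given by conjugation on $S_1$, then $K$ is the core of $H\cap\ker\theta$ in $W$. As $2d+1\leq E$, the claim follows.

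Every normal subgroup of index $N$ is reached from $W$ by a series of chief factors, of orders $m_1,\ldots,m_s$ say. For a given sequence of orders, the claim allows at most $\prod_iN^{\lambda(m_i)}m_i^E=N^{\lambda(N)+E}$ series. There are at most $N^2$ ordered factorisations of $N$ into factors greater than $1$, by induction and the inequality $\sum_{m\geq 2}m^{-2}<1$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{upper}(1):} In a string C-group of rank $d$, the subgroups $\langle\rho_0,\ldots,\rho_i\rangle$ increase strictly with $i$. So a regular polytope of order $N$ has rank $d\leq\lambda(N)$. For a path we may take $\Delta=2$ and $c=32$. By Proposition~\ref{normal}, each of these ranks contributes at most $N^{101\lambda(N)+2}$ polytopes, and the total is at most $N^{104\lambda(N)}$.\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{upper}(2):} Let $\mathcal P$ be such a polytope, of rank $d$. Let $H\leq W_d$ be the stabiliser of a flag, and let $K$ be its core. The permutation group $W_d/K$ centralises $\Aut(\mathcal P)$, which acts freely with $k$ orbits. It therefore embeds in $\Aut(\mathcal P)\wr S_k$, and its order divides $N_0=N^kk!$. The generator $\rho_i$ changes the $i$-face of a flag and the earlier generators do not, so $d\leq\lambda(N_0)$.

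There are at most $N_0^2$ choices for $d$ and $|W_d:K|$. There are then at most $N_0^{101\lambda(N_0)+2}$ choices for $K$, and at most $N_0^{\lambda(N_0)}$ for $H/K$. Since $H$ determines $\mathcal P$, and $\log N_0=O(\log N)$ and $\lambda(N_0)=O(\lambda(N))$ for fixed $k$, the result follows.\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{upper}(3):} Minimality gives $d=|S|\leq\lambda(N)$. There are at most $d^{\Delta d}\leq N^{\Delta\lambda(N)}$ choices for the graph $\D$ that joins non-commuting members of $S$. For each of them, $(G,S)$ is determined by a normal subgroup of index $N$ in $W(\D)$, and Proposition~\ref{normal} applies.\qed

\section{Proof of Theorem~\ref{theta}}

The upper bounds follow from Theorem~\ref{upper}, since $\lambda(N)\leq\log N$. For the lower bounds we factor out the subspaces of a large central subgroup, a method that goes back to Higman~\cite{Hig} and is used for groups generated by involutions in \cite{PSV}. We first record a form of the twisting construction of \cite[Chapter 8]{ARP}.

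\begin{lem}\label{twist}
Let a string C-group $H=\langle\rho_1,\ldots,\rho_{d-1}\rangle$ act on a group $Q$. Suppose that $Q$ is generated by the images under $H$ of an involution $\rho_0$ which is fixed by $\rho_2,\ldots,\rho_{d-1}$. Then $Q\rtimes H=\langle\rho_0,\ldots,\rho_{d-1}\rangle$ is a string C-group.
\end{lem}

\begin{proof}
This is clear for $d=1$. For $d\geq 2$, put $H_0=\langle\rho_1,\ldots,\rho_{d-2}\rangle$. Then $\langle\rho_0,H_0\rangle=Q_0\rtimes H_0$, where $Q_0$ is generated by the images of $\rho_0$ under $H_0$. This group meets $H$ in $H_0$, and it is a string C-group by induction. Apply Proposition~\ref{criterion}.
\end{proof}

\begin{lem}\label{lower}
There is an absolute constant $n_0$ such that, for all $n\geq n_0$ and all odd $q$, there are at least $2^{n^2/150}$ non-degenerate regular $3$-polytopes, and at least $2^{n^2/150}$ chiral $3$-polytopes, with automorphism group of order $2^nq$.
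\end{lem}

\begin{proof}
Let $n$ be large, and let $k$ be the power of $2$ with $n/3<k\leq 2n/3$. Let $E$ be an $\F_2$-space with basis $z_1,\ldots,z_{k/2}$, and extend the notation to all non-zero $j\in\Z_k$ by $z_{-j}=z_j$. Let $Q$ be generated by $E$ and involutions $t_i$ $(i\in\Z_k)$, subject to $E$ being central and $[t_i,t_j]=z_{i-j}$ for $i\neq j$. Then $|Q|=2^{3k/2}$, because $Q$ is realised on $\F_2^k\times E$ by the multiplication
$$(x,y)(x',y')=\Bigl(x+x',\ y+y'+\sum_{0\leq j<i<k}x_ix'_jz_{i-j}\Bigr).$$
The maps $i\mapsto\pm i+a$ induce automorphisms of $Q$ that fix $E$ pointwise. Recall that an $\F_2$-space of dimension $r$ has at least $2^{s(r-s)}$ subspaces of dimension $s$.

\medskip
\noindent{\bf Case 1:} Regular polytopes.

\medskip
Put $m=2^{n-1-5k/4}q$, which is a multiple of $k$ when $n$ is large. Let the dihedral group $H=\langle\rho_1,\rho_2\rangle$ of order $2m$ act on $Q$ by $t_i^{\rho_1}=t_{1-i}$ and $t_i^{\rho_2}=t_{-i}$, and put $\rho_0=t_0$. For each subspace $Y$ of $E$ that contains $z_1$ and has dimension $k/4$, set
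$$G_Y=(Q/Y)\rtimes H.$$
By Lemma~\ref{twist} this is a string C-group. It has order $2^nq$, and its type is $\{4,m\}$ because $(\rho_0\rho_1)^2=t_0t_1$. The subgroups $Y$ are distinct normal subgroups of the quotient $Q\rtimes H$ of $W_3$, so the polytopes are pairwise non-isomorphic. Their number is at least $2^{(k/4)(k/4-1)}$, which exceeds $2^{n^2/150}$ for large $n$.

\medskip
\noindent{\bf Case 2:} Chiral polytopes.

\medskip
We use mixing, as in \cite{BJS}. In each of three groups we choose an element $\sigma$ and an involution $t$.
\begin{itemize}
\item $G_1=Q\rtimes\langle\sigma\rangle$, where $\sigma$ has order $k$, $t_i^\sigma=t_{i+1}$ and $t=t_0$.
\item $G_2=U\wr\Z_8$, where $U$ is the group of upper unitriangular $4\times4$ matrices over $\F_2$. Here $t=(g_l)_{l\in\Z_8}$, with $g_0=1+E_{12}$, $g_2=1+E_{23}$, $g_3=1+E_{34}$ in terms of matrix units, and all other $g_l=1$. The element $\sigma$ is the shift for which $t^\sigma$ has $l$-th coordinate $g_{l+1}$.
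\item $G_3$ is dihedral of order $2^{u+1}q$, where $u\geq 1$, and is generated by the involutions $\sigma$ and $t$.
\end{itemize}
Let $\sigma$ and $t$ now denote the corresponding triples in $G_1\times G_2\times G_3$, and put $G=\langle\sigma,t\rangle$ and $t_i=t^{\sigma^i}$. For $1\leq j\leq k/2-8$, the element $[t_0,t_j][t_0,t_{j+8}]^{-1}$ equals $(z_j+z_{j+8},1,1)$. These elements span a central subgroup $E_0$ of $G$ of dimension $k/2-8$. Let $Y$ be any subspace of $E_0$ of dimension $k/4$.

The order of $G/Y$ is $q$ times a power of $2$, and does not depend on $Y$. For $u=1$ it is at most $2^{5k/4+53}kq\leq 2^nq$. It is multiplied by $1$ or $2$ when $u$ increases by $1$, and it tends to infinity with $u$. We can therefore fix $u$ so that $|G/Y|=2^nq$.

In $G/Y$ put $\sigma_1=t\sigma^{-1}$ and $\sigma_2=\sigma$. Then $(\sigma_1\sigma_2)^2=1$ and $\sigma_1^j=t_0t_1\cdots t_{j-1}\sigma^{-j}$. The map from $G/Y$ onto $G_1/E=\Z_2\wr\Z_k$ is injective on $\langle\sigma\rangle$. If $\sigma_1^j\in\langle\sigma\rangle$, then its image in $\Z_2\wr\Z_k$ shows that $2k$ divides $j$. That image is then trivial, and so $\sigma_1^j=1$. Thus $\langle\sigma_1\rangle\cap\langle\sigma_2\rangle=1$.

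An automorphism inverting $\sigma$ and fixing $t$ would send $w=[[t_0,t_2],t_3]$ to $w'=[[t_0,t_{-2}],t_{-3}]$. The $G_2$-component of $w$ has the coordinate $1+E_{14}$, so $w\neq 1$ in $G/Y$. On the other hand, $w'$ is trivial in $G_1$ because $Q$ has class $2$, and in $G_3$ because $t_0=t_{-2}$ there. It is trivial in $G_2$ because no $l\in\Z_8$ has $\{l,l-2,l-3\}\subseteq\{0,2,3\}$. Hence no such automorphism exists. By Proposition~\ref{chiral} we obtain at least $2^{(k/4)(k/4-8)-1}$ chiral polytopes, and this exceeds $2^{n^2/150}$ for large $n$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{theta}:} For the lower bound in (1), apply Lemma~\ref{lower} with $q=1$ and $n=\lfloor\log N\rfloor-1$. The lemma also gives the lower bound for the number of polytopes in (2). A group of order $2^nq$ has at most $(2^nq)^3$ generating triples or pairs. So at least $2^{n^2/150}/(2^nq)^3$ different groups occur in each of the two cases.\qed

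\begin{cor}
There is a constant $a>0$ with the following property. The proportion of the groups of order $2^n$ that are sections of the automorphism group of some regular or chiral polytope with at most $2^{an^{3/2}}$ flags tends to $0$.
\end{cor}

\begin{proof}
By Theorem~\ref{theta} there are $2^{O(a^2n^3)}$ such polytopes, and each of their groups has at most $2^{2a^2n^3}$ sections. For small $a$, the product is negligible compared with $2^{(2/27+o(1))n^3}$.
\end{proof}

\section{Proof of Theorem~\ref{rank}}

For a quotient $G$ of $W_d$, write $G_{i,j}=\langle\rho_i,\ldots,\rho_j\rangle$, with $G_{i,j}=1$ if $i>j$. An interval $[i,j]$ with $i<j$ is {\em flat} in $G$ if $G_{i,j}=G_{i,j-1}G_{i+1,j}$. The next lemma is the group-theoretic form of a well-known property of flat polytopes; compare \cite[Section 4E]{ARP}.

\begin{lem}\label{flat}
In any quotient $G$ of $W_d$, an interval that contains a flat interval is flat.
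\end{lem}

\begin{proof}
Let $[i,j]$ be flat. By symmetry it suffices to consider $[i,j+1]$. Taking inverses gives $G_{i,j}=G_{i+1,j}G_{i,j-1}$, and so
$$G_{i+1,j+1}G_{i,j}=G_{i+1,j+1}G_{i,j-1}.$$
The left side is invariant under right multiplication by $G_{i,j}$. The right side is invariant under right multiplication by $\rho_{j+1}$, which centralises $G_{i,j-1}$. Hence this set is $G_{i,j+1}$.
\end{proof}

\noindent{\bf Proof of the upper bound in Theorem~\ref{rank}:} Let $G$ be a non-degenerate string C-group of rank $d$ and order $2^{2d-1+e}$. For $i\leq j$ put
$$\delta_{i,j}=\log\frac{|G_{i,j}|\,|G_{i+1,j-1}|}{|G_{i,j-1}|\,|G_{i+1,j}|}.$$
Then $\log|G_{a,b}|$ is the sum of the $\delta_{i,j}$ over all $[i,j]\subseteq[a,b]$. By the intersection property each $\delta_{i,j}$ is a non-negative integer, and for $i<j$ it is zero exactly when $[i,j]$ is flat. Moreover $\delta_{i,i}=1$, and $\delta_{i,i+1}\geq 1$ by non-degeneracy. Therefore
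\begin{equation}\label{excess}
e=\sum_i(\delta_{i,i+1}-1)+\sum_{j\geq i+2}\delta_{i,j}.
\end{equation}

Call an interval $[i,i+2]$ a {\em window}. It is {\em ordinary} if $|G_{i,i+2}|=32$, and {\em exceptional} otherwise. An ordinary window is flat, and its group is determined by Proposition~\ref{order32}. By (\ref{excess}) there are at most $2e$ exceptional windows, so their union $X$ has at most $6e$ elements. The string C-group $G_X$ is the direct product of the groups $G_I$ over the maximal intervals $I$ in $X$. Using (\ref{excess}) again, we get $|G_X|\leq 2^{2|X|+e}\leq 2^{13e}$.

\medskip
\noindent{\bf Claim:} $G$ is determined by the set of exceptional windows and by $G_X$ with its generators.

\medskip
Let $\widehat G$ be the quotient of $W_d$ defined by all the relations of $G_X$ and of the groups of the ordinary windows. It depends only on the given data, and it maps onto $G$. We show by induction on $j-i$ that $\widehat G_{i,j}\to G_{i,j}$ is injective. This is clear if $[i,j]$ lies in $X$ or in a window. Otherwise $[i,j]$ contains an ordinary window. That window is flat in $\widehat G$, so $[i,j]$ is flat in $\widehat G$ by Lemma~\ref{flat}. By induction,
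$$|\widehat G_{i,j}|\leq\frac{|G_{i,j-1}|\,|G_{i+1,j}|}{|G_{i+1,j-1}|}\leq|G_{i,j}|,$$
which proves the claim.

\medskip
There are at most $d^{2e}$ choices for the set of exceptional windows. By Theorem~\ref{upper}(1), there are at most $\sum_{m\leq 13e}2^{104m^2}$ choices for $G_X$. Hence $\log R(d,e)=O(e^2+e\log d)$.\qed

\medskip
\noindent{\bf Proof of the lower bound in Theorem~\ref{rank}:} Let $H$ be a string C-group with a homomorphism $\chi:H\to\{\pm1\}$ that is $-1$ on the first generator and $1$ on the others. For $s\geq 2$, let $Q$ be the dihedral group of order $2^s$ generated by involutions $t$ and $t'$. Let $H$ act on $Q$ through $\chi$, with $-1$ interchanging $t$ and $t'$. By Lemma~\ref{twist}, $Q\rtimes H$ is a string C-group with first generator $t$ and order $2^s|H|$. Its type is that of $H$ preceded by $2^s$. It determines $H$, and it again has a homomorphism like $\chi$.

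Starting from $H=\Z_2$, this yields a polytope of order $2^{2d-1+e}$ of each type $\{2^{s_1},\ldots,2^{s_{d-1}}\}$ with all $s_i\geq 2$ and $\sum_i(s_i-2)=e$. These are tight polytopes, whose existence is due to Conder~\cite{Con}. Counting their types gives
\begin{equation}\label{types}
R(d,e)\geq\binom{d-2+e}{e}\geq\max\Bigl\{d-1,\ \Bigl(\frac{d}{3e}\Bigr)^{e}\Bigr\}.
\end{equation}
If $e<n_0$, the bound $R(d,e)\geq d-1$ already gives the result.

Let $e\geq n_0$, and take the groups $G_Y$ of Lemma~\ref{lower} with $q=1$ and $n=e+5$. Each has a homomorphism $\chi$ as above, sending every $t_i$ to $-1$ and $\rho_1,\rho_2$ to $1$. Applying the construction $d-3$ times with $s=2$, we obtain pairwise non-isomorphic non-degenerate polytopes of rank $d$ and order $2^{2d-1+e}$. Thus $\log R(d,e)\geq e^2/150$. Together with (\ref{types}) and the inequality $\log(3e)\leq 2e$, this gives
$$e(e+\log d)\leq 3e^2+\log R(d,e)\leq 451\log R(d,e).$$
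This completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{AG} M. Aschbacher and R. Guralnick. Some applications of the first cohomology group. {\em J. Algebra} {\bf 90} (1984), 446--460.

\bibitem{BJS} A. Breda D'Azevedo, G. A. Jones and E. Schulte. Constructions of chiral polytopes of small rank. {\em Canad. J. Math.} {\bf 63} (2011), 1254--1283.

\bibitem{Brown} K. S. Brown. {\em Cohomology of Groups} (Springer, 1982).

\bibitem{CFLM} P. J. Cameron, M. E. Fernandes, D. Leemans and M. Mixer. Highest rank of a polytope for $A_n$. {\em Proc. London Math. Soc.} {\bf 115} (2017), 135--176.

\bibitem{Con} M. Conder. The smallest regular polytopes of given rank. {\em Adv. Math.} {\bf 236} (2013), 92--110.

\bibitem{CFH} M. Conder, Y.-Q. Feng and D.-D. Hou. Two infinite families of chiral polytopes of type $\{4,4,4\}$ with solvable automorphism groups. arXiv:1912.03398.

\bibitem{CFHS} G. Cunningham, Y.-Q. Feng, D.-D. Hou and E. Schulte. Symmetric polytopes whose automorphism groups are $2$-groups. arXiv:2512.15511.

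\bibitem{GLD} Y. Gomi, M. L. Loyola and M. L. A. N. De Las Pe\~nas. String C-groups of order 1024. {\em Contrib. Discrete Math.} {\bf 13} (2018), 1--22.

\bibitem{GKKL} R. M. Guralnick, W. M. Kantor, M. Kassabov and A. Lubotzky. Presentations of finite simple groups: profinite and cohomological approaches. {\em Groups Geom. Dyn.} {\bf 1} (2007), 469--523.

\bibitem{Hig} G. Higman. Enumerating $p$-groups. I: Inequalities. {\em Proc. London Math. Soc.} {\bf 10} (1960), 24--30.

\bibitem{Holt} D. F. Holt. On the second cohomology group of a finite group. {\em Proc. London Math. Soc.} {\bf 55} (1987), 22--36.

\bibitem{HFL1} D.-D. Hou, Y.-Q. Feng and D. Leemans. Existence of regular $3$-polytopes of order $2^n$. {\em J. Group Theory} {\bf 22} (2019), 579--616.

\bibitem{HFL2} D.-D. Hou, Y.-Q. Feng and D. Leemans. On regular polytopes of $2$-power order. {\em Discrete Comput. Geom.} {\bf 64} (2020), 339--346.

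\bibitem{HFL3} D.-D. Hou, Y.-Q. Feng and D. Leemans. Regular $3$-polytopes of order $2^np$. {\em J. Group Theory} (2025).

\bibitem{HS} D.-D. Hou and E. Schulte. String C-groups of $2$-power order project onto a common string C-group. arXiv:2605.20691.

\bibitem{Jer} M. Jerrum. A compact representation for permutation groups. {\em J. Algorithms} {\bf 7} (1986), 60--78.

\bibitem{KLST} W. Kimmerle, R. Lyons, R. Sandling and D. N. Teague. Composition factors from the group ring and Artin's theorem on orders of simple groups. {\em Proc. London Math. Soc.} {\bf 60} (1990), 89--122.

\bibitem{Kong} T.-T. Kong, Y.-Q. Feng, D.-D. Hou, D. Leemans and H.-P. Qu. Chiral polytopes of order $2p^m$. arXiv:2508.20654.

\bibitem{Lub} A. Lubotzky. Enumerating boundedly generated finite groups. {\em J. Algebra} {\bf 238} (2001), 194--199.

\bibitem{LW} M. Luczak and P. Winkler. Building uniformly random subtrees. {\em Random Structures Algorithms} {\bf 24} (2004), 420--443.

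\bibitem{Mann} A. Mann. Enumerating finite groups and their defining relations. {\em J. Group Theory} {\bf 1} (1998), 59--64.

\bibitem{ARP} P. McMullen and E. Schulte. {\em Abstract Regular Polytopes} (Cambridge University Press, 2002).

\bibitem{PSV} P. Poto\v cnik, P. Spiga and G. Verret. Asymptotic enumeration of vertex-transitive graphs of fixed valency. {\em J. Combin. Theory Ser. B} {\bf 122} (2017), 221--240.

\bibitem{SW91} E. Schulte and A. I. Weiss. Chiral polytopes. In {\em Applied Geometry and Discrete Mathematics}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 4 (American Mathematical Society, 1991), 493--516.

\bibitem{SW06} E. Schulte and A. I. Weiss. Problems on polytopes, their groups, and realizations. {\em Periodica Math. Hungarica} {\bf 53} (2006), 231--255.

\bibitem{Sims} C. C. Sims. Enumerating $p$-groups. {\em Proc. London Math. Soc.} {\bf 15} (1965), 151--166.

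\bibitem{Vie} G. X. Viennot. Heaps of pieces, I: basic definitions and combinatorial lemmas. In {\em Combinatoire \'enum\'erative}, Lecture Notes in Math. 1234 (Springer, 1986), 321--350.

\end{thebibliography}
\end{document}
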